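\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cores}{\operatorname{cor}}

\newtheorem{thm}{Theorem}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Finitary Hasse Principle in Genus One]{A Finitary Hasse Principle for Curves of Genus One}
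\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an everywhere locally soluble curve of genus one over $\Q$ has infinitely many points over every subfield of $\Qb$ with finitely generated Galois group, provided its Jacobian has analytic rank at most one. In higher rank we prove the same under a condition on the primes dividing the period.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve over $\Q$. For $K\subset\Qb$ write $G_K=\Gal(\Qb/K)$. Consider the following conditions:
\begin{enumerate}
\item $X(\Q_v)\neq\emptyset$ for every place $v$ of $\Q$.
\item $X(K)\neq\emptyset$ whenever $G_K$ is (topologically) finitely generated.
\item $X(K)$ is infinite whenever $G_K$ is finitely generated.
\end{enumerate}

Bourgain and Larsen \cite{BL} proved that these are equivalent for the diagonal curves $ax^n+by^n+cz^n=0$, and asked whether they are equivalent for all curves. Their proof uses Kummer theory to pass to a linear equation. In genus one it reaches only the diagonal cubics, which have $j$-invariant $0$ and period dividing $3$.

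Im and Larsen \cite{IL} have since proved that every elliptic curve has infinite rank over every field of characteristic zero with finitely generated Galois group. This gives (2)$\Rightarrow$(3) in genus one. What remains is the Hasse principle (1)$\Rightarrow$(2). For curves with Jacobian $E$, it asserts that the map $\Sha(E)\to H^1(K,E)$ is zero. We prove the following theorem.

\begin{thm}\label{Main}
Let $X/\Q$ be a curve of genus one with Jacobian $E$. Conditions (1)--(3) are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $\operatorname{ord}_{s=1}L(E,s)\le 1$.
\item[(b)] For every prime $p$ dividing the period of $X$, we have $p\ge5$, $E$ has good reduction at $p$, the map $G_\Q\to\operatorname{Aut}E[p]$ is onto, and either $E$ is ordinary at $p$ or $E$ has multiplicative reduction at some prime.
\end{enumerate}
\end{thm}

Case (a) puts no condition on the period, the reduction, or the Galois image. It applies to more than $66\%$ of all elliptic curves $E/\Q$, ordered by height \cite{BSZ}, and conjecturally to $100\%$. Case (b) puts no condition on the rank. If $E$ is semistable of conductor $N$, it covers all periods prime to $210N$, by \cite[Theorem~4]{Ma}.

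We argue one prime at a time. A \emph{Heegner field} for $E$ is an imaginary quadratic field $F$ of discriminant $<-4$ in which all primes dividing the conductor $N$ split. To a product $n$ of distinct inert primes not dividing $pN$, Kolyvagin attaches a point $P_n$ of $E$ over the ring class field $F[n]$; the definition is recalled in \S2. We say that $(E,p)$ satisfies \emph{Kolyvagin's condition} if there are a Heegner field and integers $\nu,\mu\ge0$ with the following property. For every $k$ there is such an $n$, with exactly $\nu$ prime factors $\ell$, all satisfying $\ell+1\equiv a_\ell(E)\equiv0\pmod{p^k}$, for which $P_n$ is not divisible by $p^\mu$ in $E(F[n])/\text{torsion}$. This is a form of Kolyvagin's conjecture \cite{Ko}, and it is expected to hold always.

\begin{thm}\label{Kol}
If $(E,p)$ satisfies Kolyvagin's condition and $G_K$ is finitely generated, then the map $\Sha(E)[p^\infty]\to H^1(K,E)$ is zero.
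\end{thm}

Finiteness of $\Sha(E)$ is not assumed. At the prime $2$, quadratic twists can take the place of Kolyvagin's condition:

\begin{thm}\label{Two}
Suppose that the squarefree integers $d$ for which the twist $E^d$ has analytic rank $\ge2$ have density zero. If $G_K$ is finitely generated, then the map $\Sha(E)[2^\infty]\to H^1(K,E)$ is zero.
\end{thm}

The hypothesis is part of Goldfeld's conjecture, a proof of which for every $E/\Q$ has been announced in \cite{OA}. Granting that result, the prime $2$ may be allowed in (b) without any condition. Conditions (1)--(3) are then equivalent for all genus one curves $y^2=f(x)$ and all smooth intersections of two quadrics in $\mathbb P^3$ over $\Q$. Nothing else in this paper depends on \cite{OA}.

We do not answer the question of \cite{BL} in full. In genus one over $\Q$, Theorem~\ref{Kol} reduces it to the open cases of Kolyvagin's condition. We prove nothing in higher genus.

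The closest precedent for our method is the theorem of \c{C}iperiani and Wiles \cite{CW} that a locally soluble curve of genus one over $\Q$ with semistable Jacobian has a solvable point. We follow them in filling out Selmer groups with ramified Kolyvagin classes. However, $K$ need not contain their anticyclotomic tower, nor any prescribed ring class field. Our main observation is that a Kolyvagin class splits over $K$ as soon as its auxiliary primes satisfy one linear relation in $\operatorname{Hom}(G_K,\Z_p)$, and that the classes of this kind already span. This is proved in \S2, and it disposes of divisible classes. Elements of $\Sha(E)$ need not be divisible even in $H^1(\Q,E)$ \cite{Cr}, and \S3 removes this obstruction.

We use the ultraprimes of Sweeting \cite{Sw}, the exchange of auxiliary primes from \cite{Ko,Mc}, and the transverse local condition of \cite{Ho}. Lemma~\ref{balanced} rests on a Taylor expansion like that of Darmon \cite{Da}. The propagation of non-vanishing in \S4 is in the spirit of Kriz and Nordentoft \cite{KN}.

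\section{Kolyvagin Classes and Finitely Generated Galois Groups}

We fix $E$, $p$, a Heegner field $F$ of discriminant $D$ and class number $h$, and a modular parametrization of minimal degree sending $\infty$ to $0$. Let $E_j=E[p^j]$, $W=E[p^\infty]$, $T=T_pE$, and $V=T\otimes\Qb_p$. Let $\tau$ be complex conjugation.

A \emph{conductor} will be a squarefree positive integer $c$ prime to $pND$. Let $y_c\in E(F[c])$ be the Heegner point of conductor $c$. We use the following facts \cite[\S3]{Gr}, \cite[\S\S2,~4]{Ne}. The extension $F[c]/F$ is abelian and unramified outside $c$, and $\tau$ acts on its Galois group by inversion. For a prime $\ell\nmid cpND$, the group $G_\ell=\Gal(F[c\ell]/F[c])\cong\Gal(F[\ell]/F[1])$ is cyclic, and is the inertia group of every prime above $\ell$. We fix a generator $\sigma_\ell$. If $\ell$ is inert in $F$, then $|G_\ell|=\ell+1$, the prime $\ell$ splits completely in $F[c]/F$, and
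\begin{equation}\label{inert}
\Tr_{G_\ell}y_{c\ell}=a_\ell y_c,\qquad \tilde y_{c\ell}=\Fr\tilde y_c .
\end{equation}
Here the tilde denotes reduction modulo any prime above $\ell$, and $\Fr$ is the $\ell$-power Frobenius. If $\ell$ splits in $F$, then $|G_\ell|=\ell-1$, and for some $\rho\in\Gal(F[c]/F)$,
\begin{equation}\label{split}
\Tr_{G_\ell}y_{c\ell}=(a_\ell-\rho-\rho^{-1})y_c .
\end{equation}
If $n$ is a product of inert primes, put $G_n=\prod_{\ell\mid n}G_\ell$ and $D_n=\prod_{\ell\mid n}\sum_{i=0}^\ell i\sigma_\ell^i$. Then $P_n=\sum_\sigma\sigma D_ny_n$, summed over representatives for $\Gal(F[n]/F)/G_n$.

Inertia groups at primes dividing $c$ act trivially on $T$, so the image $\G$ of $G_{F[c]}$ in $\operatorname{GL}(T)$ is independent of $c$. It acts irreducibly on $V$, it contains a scalar different from $1$, and it contains an element of determinant $1$ whose eigenvalues are not roots of unity. This follows from Serre's open image theorem or from the theory of complex multiplication. (The field of complex multiplication is ramified at a prime dividing $N$, so is not contained in $F[1]$.) In particular, $E(F[c])[p^\infty]=W^\G$ is finite. Let $t$ be the product of $|W^\G|$ and the orders of the geometric component groups of the N\'eron model of $E$.

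Fix a non-principal ultrafilter on $\N$, to which limits and the words ``almost all $k$'' will refer. An \emph{ultraprime} is a sequence $\ell=(\ell_k)$ of primes inert in $F$ such that $\ell_k+1\to0$ and $a_{\ell_k}\to0$ in $\Z_p$. Two sequences are identified if they agree for almost all $k$. If $S$ is a finite set of ultraprimes, $S_k$ is the set of their $k$th terms.

For an abelian variety $A$ over a number field $M$, let $\Sel_j^S(M,A)$ be the ultraproduct over $k$ of the groups
$$\ker\Bigl(H^1(M,A[p^j])\to\prod_{v\text{ not above }S_k}H^1(M_v,A)\Bigr).$$
These have bounded order, so $\Sel^S_j(M,A)$ is finite. We put
$$\Lambda^S(M,A)=\varprojlim_j\Sel_j^S(M,A),\qquad \Lambda(M,A)=\bigcup_S\Lambda^S(M,A),$$
and $\X(M)=\Lambda(M,E)\otimes_{\Z_p}\Qb_p$.

For $K\supset M$, let $Y(K)$ be the $p$-adic Tate module of the ultrapower of $H^1(K,E)$, tensored with $\Qb_p$. We say that $K$ \emph{splits} $x\in\X(M)$ if $x$ maps to zero in $Y(K)$. Tate modules are torsion-free, so for $x=(x_{j,k})\in\Lambda(M,E)$ this means that for each $j$ and almost all $k$, the class $x_{j,k}$ dies in $H^1(K,E)$. By corestriction, $Y(K)\to Y(K')$ is injective when $K'/K$ is finite.

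\begin{lem}\label{control}
Let $F\subset L\subset F[c]$. Then $\Lambda^S(L,E)$ is finitely generated over $\Z_p$, its torsion is killed by $t$, and its image in $\Sel_j^S(L,E)$ has index bounded independently of $j$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the torsion subgroup of the ultraproduct defined as above with $W$ in place of $E_j$. The maps $\Sel_j^S(L,E)\to\Sigma[p^j]$ are onto, with kernels $W^{G_L}/p^j$, and they take the transition maps to multiplication by $p$. As $\Sigma[p]$ is finite, $\Sigma$ is the sum of a finite group and finitely many copies of $\Q_p/\Z_p$. Passing to the inverse limit, $\Lambda^S(L,E)$ is an extension of $T_p\Sigma$ by $W^{G_L}$. All three claims follow.
\end{proof}

For now let $L=F[c]$ and $\X=\X(L)$. Fix a character $\psi\colon\Gal(L/F)\to\Qb_p^\times$. A superscript $\psi$ denotes the $\psi$-component.

Let $\ell$ be an ultraprime. For fixed $j$, almost all $k$, and $\lambda\mid\ell_k$, the field $L_\lambda$ is the unramified quadratic extension of $\Q_{\ell_k}$, and its Galois group acts trivially on $E_j$. So $H^1(L_\lambda,E_j)$ is the direct sum of two copies of $E_j$: the unramified homomorphisms, and the \emph{transverse} ones, which factor through $G_{\ell_k}$. Summing over $\lambda$ and passing to the limit as before, we obtain a space
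$$\X_\ell=\U_\ell\oplus\T_\ell$$
and a localization map $\X\to\X_\ell$, $x\mapsto x_\ell$. Both summands are stable under $\Gal(L/\Q)$ and free of rank two over $\Qb_p[\Gal(L/F)]$.

The local Tate pairings give a perfect, symmetric, $\Gal(L/\Q)$-invariant form $(\ ,\ )$ on $\X_\ell$. Both summands are isotropic; for $\T_\ell$ this is because the cup product of a character with itself is killed by $2$. Hence $\langle x,y\rangle=(x,\tau y)$ is a perfect symmetric form on $\X_\ell^\psi$, for which $\U_\ell^\psi$ and $\T_\ell^\psi$ are complementary isotropic planes.

We write finite sets of ultraprimes as products. Let $H(n)$ be the space of $x\in\X^\psi$ with $x_\ell\in\T_\ell$ for $\ell\in n$ and $x_\ell\in\U_\ell$ for $\ell\notin n$. Let $H^s(n)$ be defined in the same way, but with no condition at the ultraprime $s$.

\begin{lem}\label{duality}
For $x,y\in\X^\psi$ we have
\begin{equation}\label{recip}
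\sum_\ell\langle x_\ell,y_\ell\rangle=0.
\end{equation}
The image of $H^s(n)$ in $\X_s^\psi$ is an isotropic plane, and it is not contained in an eigenspace of $\tau$.
\end{lem}

\begin{proof}
By Poitou--Tate duality \cite[I.4.10]{Mi}, the image of $\Sel_j^S(L,E)$ in the sum of the local groups at $S$ is its own annihilator. By Lemma~\ref{control}, the image of $\Lambda^S(L,E)\otimes\Qb_p$ in $\bigoplus_{\ell\in S}\X_\ell$ is therefore isotropic of half the dimension. It is stable under $\Gal(L/\Q)$, so its $\psi$-component is its own annihilator for $\langle\ ,\ \rangle$. This gives (\ref{recip}). Taking $S=n\cup\{s\}$ and imposing a self-annihilating condition at each ultraprime other than $s$, we get a self-annihilating image at $s$.

If $\psi^2\ne1$, then $\X_s^\psi$ contains no eigenvector of $\tau$. If $\psi^2=1$, then $\tau$ acts on $\U_s^\psi\cong V$ as plus or minus a limit of Frobenius elements, so with trace zero. The eigenspaces of $\tau$ on $\X_s^\psi$ are then non-degenerate of dimension less than $4$, and contain no isotropic plane.
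\end{proof}

We call $x,y\in\X$ \emph{separable} if they are linearly independent and do not lie in a common eigenspace of $\tau$.

\begin{lem}\label{cheb}
Given finitely many separable pairs $(x,y)$, there is an ultraprime $\ell$, outside any given finite set, such that $x_\ell$ and $y_\ell$ are linearly independent for each pair.
\end{lem}

\begin{proof}
A class $x\in\X$ has a value $x(g)\in V$ at each sequence $g=(g_k)$ in $G_{L(W)}$. It is additive in $g$ and $G_L$-equivariant. If $a\neq1$ is a scalar in $\G$, then $a-1$ kills $H^1(L(W)/L,E_j)$ for all $j$, by Sah's lemma. Hence $x$ is determined by its values. If $x_1,\dots,x_r$ are independent, it follows from Schur's lemma that the vectors $(x_1(g),\dots,x_r(g))$ span $V^r$. They form a subgroup, so they are Zariski dense.

Choose a finite-dimensional $\tau$-stable space $U=U^+\oplus U^-$ containing the given classes. For $x=x^++x^-\in U$,
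$$x((\tau g)^2)=(1+\tau)x^+(g)+(1-\tau)x^-(g).$$
In an eigenbasis of $V$ for $\tau$ this vector is $(\alpha(x^+),\beta(x^-))$, where $(\alpha,\beta)$ ranges over a Zariski dense set of pairs of linear forms as $g$ varies. Separability means that $x^+\otimes y^-\ne y^+\otimes x^-$. So we can choose $g$ with $\alpha(x^+)\beta(y^-)\ne\alpha(y^+)\beta(x^-)$ for all the given pairs.

By the Chebotarev density theorem, choose $\ell_k$ with Frobenius $\tau g_k$ in a finite Galois extension of $\Q$ which contains $L(E_k)$ and trivializes the finitely many classes $x_{j,k}$, $j\le k$, involved. Then $\ell=(\ell_k)$ has the required property.
\end{proof}

Next we define Kolyvagin classes. Let $n$ be a product of ordinary inert primes $\ell\nmid cpN$ with $2p^j\mid\ell+1$ and $p^j\mid a_\ell$, and let $P=D_ny_{cn}$. From (\ref{inert}),
\begin{equation}\label{derive}
(\sigma_\ell-1)P=(\ell+1)D_{n/\ell}\,y_{cn}-a_\ell D_{n/\ell}\,y_{cn/\ell}.
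\end{equation}
So for $\sigma\in G_n$ we can write $(\sigma-1)P=p^jR_\sigma$ with $R_\sigma\in E(F[cn])$, unique up to $W^\G$. Then $z(\sigma)=tR_\sigma$ is a well-defined cocycle. Choose $Q\in E(\Qb)$ with $p^jQ=tP$, and let $\kappa_{n,j}\in H^1(L,E_j)$ be the class of $\sigma\mapsto(\sigma-1)Q-z(\sigma)$. Its restriction to $F[cn]$ is the Kummer class of $tP$, and its image in $H^1(L,E)$ is $-z$. These classes are compatible as $j$ varies.

\begin{lem}\label{classes}
For each finite set $n$ of ultraprimes, the $\kappa_{n_k,j}$ define an element $\kappa_n\in\Lambda^n(L,E)$, and $\kappa_n^\psi\in H(n)$. There are $\Gal(L/F)$-equivariant isomorphisms $\partial_\ell\colon\U_\ell\to\T_\ell$ such that $(\kappa_{m\ell})_\ell=\partial_\ell((\kappa_m)_\ell)$ whenever $\ell\notin m$.
\end{lem}

\begin{proof}
This is Kolyvagin's computation, which we repeat because we allow every $p$. We fix $j$ and $k$ and omit them from the notation. At a place $v\nmid n$, the cocycle $|W^\G|R_\sigma$ is unramified, so its class in $H^1(L_v,E)$ is killed by the order of the component group \cite[I.3.8]{Mi}. Thus $z$ is trivial at $v$.

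Let $n=m\ell$ and $\lambda\mid\ell$. As $G_\ell$ acts trivially on residue fields, $\tilde P$ is divisible by $\ell(\ell+1)/2$ in $\tilde E(\F_{\ell^2})$. So $P$ is divisible by $p^j$ over the completion of $F[cn]$, which is that of $F[c\ell]$. Hence $\kappa_n$ is transverse at $\lambda$.

Let $P'=D_my_{cm}$ and $p^jQ'=tP'$. By (\ref{inert}) and (\ref{derive}), the value of $\kappa_n$ at an inertia element lifting $\sigma_\ell$ reduces to
$$\frac{a_\ell-(\ell+1)\Fr}{p^j}\,t\tilde P'.$$
The value of $\kappa_m$ at the Frobenius element of $L_\lambda$ reduces to
$$(\Fr^2-1)\tilde Q'=\frac{a_\ell\Fr-(\ell+1)}{p^j}\,t\tilde P'.$$
Since $\Fr^2$ fixes $\tilde P'$, the first value is $\Fr$ applied to the second. This rule defines $\partial_\ell$.
\end{proof}

We call $\psi$ \emph{good} if $\kappa_n^\psi\ne0$ for some $n$ and some conductor $c$ such that $\psi$ factors through $\Gal(F[c]/F)$. In the next two statements we write $\kappa_n$ for $\kappa_n^\psi$.

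\begin{lem}\label{generic}
Suppose $\kappa_n\neq0$.
\begin{enumerate}
\item[(a)] No element of $H(n)$ is separable from $\kappa_n$.
\item[(b)] For every finite set $S\supset n$ there is $\ell\notin S$ such that $(\kappa_n)_\ell\ne0$ and, for all $s\in S$, $(\kappa_{n\ell})_s$ is not a multiple of $(\kappa_n)_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell\notin n$, and suppose that $(\kappa_n)_\ell$ and $y_\ell$ form a basis of $\U_\ell^\psi$. Then $(\kappa_{n\ell})_\ell$ is a non-zero vector of $\T_\ell^\psi$, and by (\ref{recip}) it is orthogonal to $(\kappa_n)_\ell$. Hence
\begin{equation}\label{nonzero}
\langle y_\ell,(\kappa_{n\ell})_\ell\rangle\ne0 .
\end{equation}
If $y\in H(n)$, this is the only non-zero term in (\ref{recip}) for $y$ and $\kappa_{n\ell}$, which is impossible. With Lemma~\ref{cheb} this proves (a).

For (b) we may assume $S\neq\emptyset$. The classes not separable from $\kappa_n$ form either a line or an eigenspace of $\tau$. By Lemma~\ref{duality}, for each $s\in S$ some $y\in H^s(n)$ is separable from $\kappa_n$. Choose $\ell$ by Lemma~\ref{cheb} for all these pairs. Then (\ref{recip}) and (\ref{nonzero}) give $\langle y_s,(\kappa_{n\ell})_s\rangle\ne0$, while $\langle y_s,(\kappa_n)_s\rangle=0$.
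\end{proof}

\begin{prop}\label{span}
Suppose that some $\kappa_n$ is non-zero, and let $n_0$ be a finite set of ultraprimes. Then $\X^\psi$ is spanned by those $\kappa_m$ for which $m$ contains all but at most one element of $n_0$.
\end{prop}

\begin{proof}
Let $x\in\X^\psi$. If $\kappa_n\neq0$ and $s\notin n$, then Lemma~\ref{generic}(b) gives $\ell$ with $(\kappa_{n\ell})_s\ne0$, whence $\kappa_{n\ell s}\ne0$. We may therefore assume that $n$ contains $n_0$ and every $s$ with $x_s\notin\U_s$. Applying the lemma again and replacing $n$ by $n\ell$, we may also assume that $(\kappa_n)_s\ne0$ for all $s\in n$.

Apply the lemma once more to obtain $\ell$. For each $s\in n$, the vectors $(\kappa_n)_s$ and $(\kappa_{n\ell})_s$ form a basis of $\T_s^\psi$. So $(\kappa_{n/s})_s$ and $(\kappa_{n\ell/s})_s$ form a basis of $\U_s^\psi$, and these two classes are transverse at the other elements of $n$. Subtracting a combination of such classes from $x$, we may assume $x\in H^\ell(n)$.

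The image of $H^\ell(n)$ at $\ell$ is the plane spanned by $(\kappa_n)_\ell$ and $(\kappa_{n\ell})_\ell$. After a further subtraction, $x_\ell=0$, so $x\in H(n)\cap H(n\ell)$. By Lemma~\ref{duality}, $\kappa_n$ and $\kappa_{n\ell}$ do not lie in a common eigenspace of $\tau$. If $x$ were non-zero, it would be separable from one of them, contrary to Lemma~\ref{generic}(a).
\end{proof}

Now let $K\supset L$, and let $\gamma_1,\dots,\gamma_e$ generate $G_K$. For an inert prime $\ell$, let $\phi_\ell\colon G_L\to G_\ell\cong\Z/(\ell+1)\Z$ be normalized by $\sigma_\ell\mapsto1$. The \emph{color} of an ultraprime $\ell$ is
$$\chi(\ell)=\lim_k\,(\phi_{\ell_k}(\gamma_1),\dots,\phi_{\ell_k}(\gamma_e))\in\Z_p^e.$$
We call $n$ \emph{balanced} if $\sum_{\ell\in n}u_\ell\chi(\ell)=0$ for some $u_\ell\in\Z_p$, all non-zero.

\begin{lem}\label{balanced}
If $n$ is balanced, then $K$ splits $\kappa_n^\psi$.
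\end{lem}

\begin{proof}
Let $\nu=|n|$ and $a=\nu!\prod u_\ell\neq0$. Fix $j$. For almost all $k$, which we again omit from the notation, the homomorphism $\phi=\sum u_\ell\phi_\ell\colon G_n\to\Z/p^j\Z$ kills the image of $G_K$. So the fixed field $M\subset F[cn]$ of $\ker\phi$ lies in $K$. Representing the values of $\phi$ by integers in $[0,p^j)$, we obtain a point
$$P^*=\sum_{g\in G_n}\phi(g)^\nu\,gy_{cn}\in E(M).$$
Write $g=\prod\sigma_\ell^{i_\ell}$ and expand $(\sum u_\ell i_\ell)^\nu$. A monomial not involving $i_\ell$ contributes a multiple of $a_\ell$, by (\ref{inert}). The only other monomial is $a\prod i_\ell$. Thus, for an integer $a'\equiv a\pmod{p^j}$, we have $a'P=P^*+p^jR$ with $R\in E(F[cn])$. It follows that $a'z(\sigma)=(\sigma-1)tR$ for $\sigma\in\ker\phi$.

So $a\kappa_{n,j}$ dies in $H^1(M,E)$. As $M/F$ is Galois, so do its conjugates under $\Gal(L/F)$. Since $a$ is independent of $j$, the lemma follows.
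\end{proof}

\begin{prop}\label{good}
Let $M/F$ be a finite abelian extension and $\psi$ a good character of $\Gal(M/F)$. If $K\supset M$ and $G_K$ is finitely generated, then $K$ splits every element of $\X(M)^\psi$.
\end{prop}

\begin{proof}
By restriction and corestriction, $\X(M)^\psi$ does not depend on which field $M$ we use, provided $\psi$ factors through $\Gal(M/F)$. We may also replace $K$ by a finite extension. So we may assume that $M=F[c]$ and that some $\kappa_n^\psi$ is non-zero.

Every color $\chi(\ell)$ belongs to infinitely many ultraprimes. Indeed, let $S$ be a finite set. For each $k$, almost every index $k'$ has the following properties: $\ell_{k'}\notin S_k$, both $\ell_{k'}+1$ and $a_{\ell_{k'}}$ are divisible by $p^k$, and $(\phi_{\ell_{k'}}(\gamma_i))_i\equiv\chi(\ell)\pmod{p^k}$. Choosing such a $k'$ for each $k$ gives an ultraprime outside $S$ of color $\chi(\ell)$.

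Choose colors which form a basis of the $\Q_p$-span of all colors, and let $n_0$ consist of three ultraprimes of each. Any $m$ containing two members of each triple is balanced. To see this, put $u_\ell=1$ at the other elements of $m$, write each coefficient needed to cancel their sum as a sum of two non-zero numbers, and clear denominators. Now apply Proposition~\ref{span} and Lemma~\ref{balanced}.
\end{proof}

\section{Divisibility in Ring Class Towers}

In this section we pass from $\X$ to $\Sha(E)$. Let $F\subset L\subset F[c]$, let $M$ be a subfield of $L$, and let $A/M$ be an abelian variety which is isomorphic over $L$ to a power of $E$. The dual $A^\vee$ is then of the same kind.

Let $\Theta$ be the set of $\theta\in G_\Q\setminus G_F$ with trace $0$ and determinant $-1$ on $T$. For $\theta\in\Theta$ we have $\theta^2\in G_{L(W)}$. We call a class $z$ in the ordinary Selmer group $\Sel(M,A[p^j])$ \emph{invisible} if $z(\theta^2)=0$ for all $\theta\in\Theta$.

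\begin{lem}\label{invisible}
\begin{enumerate}
\item[(a)] There is a finite set $S$ of ultraprimes, depending on $M$ and $A$, such that for each $j$ and almost all $k$, every class in $\Sel(M,A[p^j])$ which vanishes at all places above $S_k$ is invisible.
\item[(b)] There is an integer $r$, depending only on $E$, $F$, and $p$, such that $p^r$ kills all invisible classes.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Sel(M,A[p^\infty])$ is Artinian, so finitely many of the maps $z\mapsto z(\theta^2)$ have the same common kernel as all of them. For each of these $\theta$, choose a sequence of primes whose Frobenius elements converge to $\theta$. This proves (a).

Let $z$ be invisible, $\theta\in\Theta$, and $u\in G_{L(W)}$. Then $u\theta\in\Theta$ and $(u\theta)^2=u\cdot\theta u\theta^{-1}\cdot\theta^2$, so $z(\theta u\theta^{-1})=-z(u)$. Hence
\begin{equation}\label{conj}
z(gug^{-1})=z(u)\qquad\text{for } g\in\Theta\Theta .
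\end{equation}
Taking $g=\gamma\tau\gamma^{-1}\tau\in G_L$ with $\gamma\in G_{F[c]}$, we see that $z(u)$ is fixed by the commutator subgroup $[\G,\langle\tau\rangle]$. This group is non-trivial and normal in $\G$. So it has no invariants on $V$, and finitely many on $W$. A bounded multiple of $z$ is therefore inflated from $\Gal(L(W)/M)$. An element of $G_{F[c]}$ acting on $T$ by a scalar $a\ne1$ is central in that group, and so $a-1$ kills the inflated classes.
\end{proof}

A \emph{tower} is a chain $F\subset L_0\subset\dots\subset L_J\subset F[c]$ in which each step $L_{i+1}/L_i$ has degree $p$ and is ramified at some prime. Each $\Gal(L_{i'}/L_i)$ is then generated by inertia groups at primes dividing $c$, so its elements lift to $G_{F(W)}$. We write $L_i^+$ for the subfield fixed by $\tau$, and put $b=r+2$.

\begin{lem}\label{cor}
In any tower, the corestriction $H^1(L_{i+b}^+,E_j)\to H^1(L_i^+,E_j)$ kills invisible classes.
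\end{lem}

\begin{proof}
We may take $i=0$. Let $z$ be invisible and let $z'$ be its restriction to $L_b$. Let $I$ be the augmentation ideal of $\Delta=\Gal(L_b/L_1)$. Since $G_{F(W)}\subset\Theta\tau$, equation (\ref{conj}) shows that $Iz'$ is inflated from $\Gal(L_b(W)/L_b)$. The group $G_{F(W)}$ acts trivially on $E_j$ and centralizes this Galois group. Thus $I^2z'=0=p^rz'$.

The norm element of $\Delta$ is a product of $r+1$ elements $1+\delta+\dots+\delta^{p-1}$ of the ideal $(p,I)$, so it kills $z'$. Hence $\cores_{L_b/L_1}z'$ is inflated from a homomorphism $\Delta\to E_j(L_b)$. Being a Selmer class, it is unramified at the primes dividing $c$, so it is zero.

It follows that $z_1=\cores_{L_b^+/L_1^+}z$ is inflated from $H^1(\langle\tau\rangle,E_j(L_1))$. For odd $p$ this group is zero. For $p=2$, since $E_j(L_1)=E_j(L_0)$, the class $z_1$ is the restriction of a class $z_0$ over $L_0^+$ killed by $2$. Its corestriction is $2z_0=0$.
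\end{proof}

\begin{lem}\label{divide}
\begin{enumerate}
\item[(a)] If $F\subset M$ and $x\in\Sel_m^S(M,A)$, then $p^{2r}x$ is the image of an element of $\Lambda(M,A)$.
\item[(b)] Let $\xi\in\Sha(E)[p^m]$ and $j\ge1$. In any tower of length at least $2b$, there are $S$ and $x=(x_k)\in\Sel_{m+j}^S(L_{2b}^+,E)$ such that $p^jx_k$ and $\xi$ have the same image in $H^1(L_{2b}^+,E)$ for almost all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a class $x\in H^1(M,A[p^m])$ which satisfies the Selmer condition away from $S_k$, and which lifts at every place along $p^j\colon A[p^{m+j}]\to A[p^m]$. The obstruction to a global lift $x'$ lies in
$$O_1=\Sha^2(M,A[p^j]).$$
If $x'$ exists, its images in $H^1(M_v,A)$ away from $S_k$ are killed by $p^j$. The obstruction to making them vanish by changing $x'$ lies in
$$O_2=\operatorname{coker}\Bigl(H^1(M,A[p^j])\to\bigoplus_{v\text{ not above }S_k}H^1(M_v,A)[p^j]\Bigr).$$
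Let $Z\subset\Sel(M,A^\vee[p^j])$ consist of the classes vanishing above $S_k$. By Poitou--Tate duality, $O_1$ is dual to the subgroup $\Sha^1(M,A^\vee[p^j])$ of $Z$, and $O_2$ embeds in the dual of $Z$. In both pairings, restriction is adjoint to corestriction. If $S$ is large enough, Lemma~\ref{invisible}(a) shows that $Z$ consists of invisible classes, for each $j$ and almost all $k$.

Kummer classes always lift locally. In (a), all local classes above $S_k$ lift as well, for almost all $k$, by the description of the local groups in \S2. Both obstruction groups are killed by $p^r$. So, after enlarging $S$, the class $p^{2r}x$ lifts to $\Sel^S_{m+j}(M,A)$ for every $j$. As these groups are finite, it lifts to their inverse limit.

In (b), start from a Selmer class for $\xi$ over $L_0^+$. By Lemma~\ref{cor}, the first obstruction vanishes on restriction to $L_b^+$. Choose a lift over that field, and choose $S$ by Lemma~\ref{invisible}(a) for $M=L_{2b}^+$. By Lemma~\ref{cor} again, the second obstruction vanishes on restriction to $L_{2b}^+$.
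\end{proof}

\begin{prop}\label{criterion}
Let $G_K$ be finitely generated and contain $\tau$. Suppose there is $r_0$ such that for every $J$ there is a tower $L_0\subset\dots\subset L_J\subset KF$ with the following properties:
\begin{enumerate}
\item[(i)] Every character of $\Gal(L_J/F)$ which is non-trivial on $\Gal(L_J/L_0)$ is good.
\item[(ii)] For all $i$ and all places $w\mid c$ of $L_J$, the cokernel of the trace $E(L_{J,w})\to E(L_{i,w})$ is killed by $p^{r_0}$.
\end{enumerate}
Then the map $\Sha(E)[p^\infty]\to H^1(K,E)$ is zero.
\end{prop}

\begin{proof}
At places $w\nmid c$ the tower is unramified. There the trace is onto the points of the identity component of the N\'eron model, by Lang's theorem, and its cokernel is a $p$-group killed by $t$. Increasing $r_0$, we may assume (ii) at all places.

Let $\xi\in\Sha(E)[p^m]$. Put $j=r_0+2r+1$ and $J=2b+m+j$, and take $x$ as in Lemma~\ref{divide}(b). Let $M=L_{2b}$. Let $R$ be the Weil restriction of $E$ from $L_J$ to $M$, and let $A$ be the kernel of the trace $R\to E$. Since $[L_J:M]=p^{m+j}$, the diagonal map $\iota\colon E\to R$ takes $E_{m+j}$ into $A$.

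At a place $v$ not above $S_k$, the image of $\iota x_k$ in $H^1(M_v,A)$ dies in $H^1(M_v,R)$. So it lies in $E(M_v)/\Tr R(M_v)$, and by (ii),
$$p^{r_0}\iota x\in\Sel^S_{m+j}(M,A).$$
By Lemma~\ref{divide}(a), $p^{j-1}\iota x$ lifts to $\Lambda(M,A)$. The image of this lift in $\Lambda(M,R)=\Lambda(L_J,E)$ has corestriction zero to $M$. By (i) and Proposition~\ref{good}, it is split by $KF$.

Under Shapiro's lemma, $\iota$ corresponds to restriction. Thus $p^{j-1}x_k$ dies in $H^1(KF,E)$ for almost all $k$. Since $\tau\in G_K$, we have $L_{2b}^+\subset K$, and corestriction shows that $2p^{j-1}x_k$ dies in $H^1(K,E)$. Whether $p$ is odd or even, so does $p^jx_k$, and therefore so does $\xi$.
\end{proof}

\section{Points on Curves of Genus One}

It remains to construct towers. In Theorems~\ref{Kol} and~\ref{Two} we may shrink $K$, so we assume $\tau\in G_K$. We begin with Theorem~\ref{Kol}.

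\begin{proof}
Kolyvagin's condition gives a finite set $n$ of ultraprimes such that $P_{n_k}$ is not divisible by $p^\mu$ modulo torsion. Choose $g\in G_{F[1]}$ with determinant $1$ on $T$ and with no root of unity as an eigenvalue.

Let $J'$ be large, and consider the primes $q\nmid pND$ with Frobenius $g$ in $F(E_{J'})$. They split in $F$, and modulo $p^{J'}$ we have
$$q\equiv1,\qquad 2-a_q\equiv\det(1-g),\qquad |\tilde E(\F_{q^h})|\equiv\det(1-g^h).$$
So the $p$-adic valuations of $a_q-2$ and $|\tilde E(\F_{q^h})|$ are bounded independently of $J'$.

Let $\eta_q\colon G_F\to\Z/p^{J'}\Z$ be the composite of $\sigma\mapsto\sigma^h\in G_q$ with a surjection from $G_q$. As $G_{KF}$ is finitely generated, there are two primes $q\ne q'$ such that $\eta_q$ and $\eta_{q'}$ agree on it. Put $c=qq'$. The field $L$ cut out by $\eta_q-\eta_{q'}$ lies in $F[c]\cap KF$. It is cyclic over $F$ of $p$-power degree at least $p^{J'}/h$, and its inertia groups at primes dividing $c$ have index dividing $h$. So the layers of $L$ above the one of degree $p^{v_p(h)}$ form a tower. Residue degrees at $q$ and $q'$ divide $h$, so (ii) holds for every segment of this tower, with $r_0$ independent of $J'$.

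Form $\kappa_n$ over $F[c]$, and let $x\in\Lambda^n(L,E)$ be its corestriction. If $x^\psi\ne0$, then $\psi$ is good. Characters of the same order are conjugate over $\Q_p$, so the vanishing of $x^\psi$ depends only on the order of $\psi$. Let $s$ be the number of orders $p^i>1$ for which $x^\psi=0$. We claim that $s$ is bounded independently of $J'$.

Let $\gamma$ generate $\Gal(L/F)$. The polynomial $\sum_{0\le i<[L:F]}(\gamma^ix)Z^i$, with coefficients taken modulo torsion, is divisible by $s$ cyclotomic polynomials, each of which has value $p$ at $1$. By Lemma~\ref{control},
$$t\sum_i\gamma^ix\in p^s\Lambda^n(L,E).$$
Project to level $s$ and restrict to $F[cn_k]$. By (\ref{split}), and since $P_{n_k}$ is $G_F$-invariant modulo $p^s$, the left side becomes the Kummer class of $t^2uP_{n_k}$, where $u=(a_q-2)(a_{q'}-2)$. So for almost all $k$ we have $t^2uP_{n_k}=p^sQ$ with $Q\in E(F[cn_k])$. The conjugates of $Q$ over $F[n_k]$ differ by elements of $W^\G$, so $tQ\in E(F[n_k])$. Hence $s<\mu+v_p(t^3u)$, as claimed.

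Given $J$, for large $J'$ the tower therefore contains $J$ consecutive steps at which all the new characters are good. Proposition~\ref{criterion} completes the proof.
\end{proof}

Next we prove Theorem~\ref{Two}.

\begin{proof}
Take any Heegner field with $D$ odd. By the density hypothesis, we can choose successively pairwise coprime squarefree integers $d_1,d_2,\ldots>1$, all $\equiv1\pmod4$ and prime to $ND$, such that $E^d$ and $E^{dD}$ have analytic rank at most one for every non-empty product $d$ of distinct $d_i$. If $G_K$ has $e$ generators, then any $e+1$ of the $d_i$ have a non-empty subproduct which is a square in $K$. Grouping them in blocks, we may assume that every $d_i$ is a square in $K$.

The fields $L_i=F(\sqrt{d_1},\dots,\sqrt{d_i})$ form a tower in $KF$. Its local degrees at odd primes divide $4$, so (ii) holds. A non-trivial character $\psi$ of $\Gal(L_J/F)$ cuts out some $F(\sqrt d)$ and is a ring class character of conductor $d$. The function
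$$L(E/F,\psi,s)=L(E^d,s)L(E^{dD},s)$$
has sign $-1$ and vanishes to order at most $2$ at $s=1$, so its zero there is simple. By the Gross--Zagier formula \cite[Theorem~1.1]{CST}, $L'(E/F,\psi,1)$ is a non-zero multiple of the height of the $\psi$-component of $y_d$. Thus $\kappa_\emptyset^\psi\ne0$, which gives (i). Now apply Proposition~\ref{criterion}.
\end{proof}

Finally we prove Theorem~\ref{Main}.

\begin{proof}
The groups $G_{\Q_v}$ are finitely generated, so (2) implies (1), as in \cite{BL}. If $X(K)\ne\emptyset$, then $X$ is isomorphic to $E$ over $K$, so (2) and (3) are equivalent by \cite{IL}. Assume (1). The class of $X$ in $\Sha(E)$ is the sum of its $p$-primary parts. By Theorem~\ref{Kol}, it suffices to check Kolyvagin's condition at each $p$ dividing the period.

In case (a), by \cite{Wa,BFH,MM}, there is a Heegner field for which $L(E/F,s)$ has a simple zero at $s=1$. By \cite{GZ}, $P_1$ has infinite order. So the condition holds for every $p$, with $\nu=0$.

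In case (b), choose $F$ in which all primes dividing $2pN$ split. Say that an inert prime $\ell$ has level $j$ if $p^j$ divides $\ell+1$ and $a_\ell$. There are an integer $j$ and a product $n$ of primes of level $j$ such that $P_n\notin p^jE(F[n])$. This is \cite[Theorem~1]{BCGS} if $p$ is ordinary and \cite[Theorem~A]{Sw} otherwise. We recall Kolyvagin's argument for raising the level of the primes (cf.\ \cite[\S5]{Mc}).

Take $j$ minimal, over all $n$. Here $W^\G=0$. For each product $m$ of primes of level $j$, the Kummer class of $P_m$ descends to a class $c(m)\in H^1(F,E_j)$. These classes have the local properties of Lemma~\ref{classes}, and they are eigenvectors of $\tau$ with sign alternating in the number of prime factors \cite[\S\S4--6]{Gr}, \cite[\S1.7]{Ho}. By the minimality of $j$, they all lie in $H^1(F,E_1)$.

Let $s$ be a prime factor of $n$. By Poitou--Tate duality there is a non-zero $y\in H^1(F,E_1)$, of sign opposite to $c(n)$, which is transverse at the primes dividing $n/s$ and satisfies the Selmer condition away from $n$. By \cite[Corollary~3.2]{Mc}, there are primes $\ell$ of arbitrarily high level at which $y$ and $c(n)$ are both non-zero. Then $y$ and $c(n\ell)$ pair non-trivially at $\ell$, hence also at $s$, and so $c(n\ell/s)\neq0$. Replacing the prime factors of $n$ one at a time gives Kolyvagin's condition with $\mu=j$.
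\end{proof}

\begin{cor}
Let $X$ be as in Theorem~\ref{Main}, with points everywhere locally. For every $e$ there is a finite subset of $X(\Qb)$ which contains a common fixed point of any $e$ elements of $G_\Q$. Moreover, $X$ has a finite closed subscheme with points everywhere locally.
\end{cor}

\begin{proof}
The $e$-tuples fixing a given point form an open subset of $G_\Q^e$. These subsets cover, so finitely many of them do. For $e=1$, the resulting subscheme has a point over $\Q_q$ for every prime $q$ unramified in its splitting field. For each of the finitely many remaining places $v$, add a closed point having a $\Q_v$-point.
\end{proof}

\begin{quest}
Can the towers of Proposition~\ref{criterion} be constructed for every $E/\Q$ and every odd $p$ without proving Kolyvagin's conjecture?
\end{quest}

\end{document}
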